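\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prob}[equation]{Problem}
\newtheoremstyle{plainpar}{\baselineskip}{\topsep}{}{0pt}{}{.}{5pt}{}
\theoremstyle{plainpar}
\newtheorem{say}[equation]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\ls}{\mathfrak{s}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\lgg}{\mathfrak{g}}
\newcommand{\fun}{\mathfrak{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
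\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The image of the Bourguignon-Li-Yau map]{The image of the Bourguignon-Li-Yau map of an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian action of a compact group $K$ on a compact K\"ahler manifold associates to each probability measure a map from $K^\C$ to $\lk^*$. Biliotti and Ghigi proved that for absolutely continuous measures this map is a fibration over the interior of the convex hull of the momentum image. We determine its image for every measure, boundary points included, by finitely many inequalities attached to Schubert varieties. We deduce necessary and sufficient conditions for the map to be surjective and for it to be a fibration with compact fibres. Every image turns out to be realized by a measure supported on a bounded number of points.
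\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group that acts almost effectively, by holomorphic isometries, on a compact connected K\"ahler manifold $(M,\omega)$, with momentum mapping $\mu$. We identify $\lk^*$ with $\lk$ by an invariant scalar product. The group $G:=K^\C$ moves the Borel probability measures on $M$, and each such measure $\nu$ gives rise to the \emph{Bourguignon-Li-Yau map}
\begin{gather}
F_\nu: G\longrightarrow \lk,\qquad F_\nu(g):=\fun(g\nu),\quad\text{where } \fun(\nu):=\int_M\mu\,d\nu .
\end{gather}
Its values lie in the convex hull $E$ of $\mu(M)$. The interior $\Omega$ of $E$ is non-empty, convex and $K$-invariant. So it contains a central element, and after a shift of $\mu$ one may suppose that $0\in\Omega$.

\begin{prob}\label{problem}
What is the image of $F_\nu$? For which $\nu$ is it equal to $\Omega$, and for which $\nu$ is $F_\nu$ a fibration over $\Omega$ with compact fibres?
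\end{prob}

The question originates in eigenvalue estimates. Sufficiently regular measures were treated by Hersch \cite{hersch} on $\PP^1$, by Bourguignon, Li and Yau \cite{bly} on $\PP^n$, and by Biliotti and Ghigi \cite{bg-flag} on flag manifolds. For general $M$ the main theorem of \cite{bg} (Theorem 6.14 there) says that $F_\nu$ is a fibration over $\Omega$ with compact connected fibres if $\nu$ is absolutely continuous with respect to a smooth volume form. That paper also introduces the class $\W$ of measures that, for every $v\in\lk$, give full mass to the open unstable manifold of $\sx\mu,v\xs$. It obtains the same conclusion for $\nu\in\W$ when $K$ is a torus, or when $\nu$ is absolutely continuous with respect to an invariant measure. A more general non-abelian statement is expected in \cite[7.22]{bg}. Later a shorter proof in a slightly less general setting was given in \cite{bg-mero}. Biliotti and Raffero \cite{br} extended the theorem to real reductive groups, again for absolutely continuous measures, and proved convexity of the image for arbitrary measures when the group is abelian.

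We solve Problem \ref{problem} with no assumption on $\nu$. Fix a maximal torus $T\subset K$ and a closed Weyl chamber $\lt_+$. The roots and the weights of $T$ at its fixed points cut $\lt$ into finitely many cones. Let $\Gamma$ be the finite set of primitive generators of their edges. Each $u\in\Gamma$ determines a Schubert variety $X_u$ in the flag manifold $\Ad(K)u$ (see \ref{cells} and \ref{shift}). The measure enters through its maximal weight $\la_\nu(v)=\lim_{t\to+\infty}\sx F_\nu(\exp(itv)),v\xs$, which is expressed in \cite{bg} by the masses of unstable manifolds. Put
\begin{gather}\label{Lambda}
\La_\nu(u):=\sup_{g\in G}\ \min_{p\in X_u}\la_{g\nu}(p).
\end{gather}
We also need a subset $\Gamma_\nu\subset\Gamma$, see Definition \ref{def-split}. It is empty unless some translate of $\nu$ is concentrated on the zeros of a non-trivial vector field from $\lk$. Since $F_\nu(G)$ is $K$-invariant, the following theorem describes it completely.

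\begin{teo}\label{main}
Let $\nu$ be any probability measure on $M$. A point $\xi\in\lt_+$ lies in $F_\nu(G)$ if and only if
\begin{gather*}
\sx\xi,u\xs<\La_\nu(u)\quad\text{for } u\in\Gamma-\Gamma_\nu,\qquad
\sx\xi,u\xs\le\La_\nu(u)\quad\text{for } u\in\Gamma_\nu .
\end{gather*}
Thus $F_\nu(G)\cap\lt_+$ is a convex polytope from which some closed faces have been removed. All non-empty fibres of $F_\nu$ are connected.
\end{teo}

The two conclusions of the theorem of Biliotti and Ghigi hold under different conditions, which we identify exactly.

\begin{teo}\label{onto}
Let $\nu$ be any probability measure on $M$.
\begin{enumerate}
\item Suppose that $0\in\Omega$. Then $F_\nu(G)=\Omega$ if and only if $\La_\nu(u)\ge\max_{E\cap\lt_+}\sx\cdot,u\xs$ for all $u\in\Gamma$, and every $u\in\Gamma$ with $\La_\nu(u)=0$ belongs to $\Gamma_\nu$.
\item $F_\nu$ maps $G$ onto $\Omega$ with compact fibres if and only if $\nu\in\W$. In this case it is a trivial smooth fibre bundle with fibre $K$.
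\end{enumerate}
\end{teo}

On $\PP^n$, for instance, (1) reduces to polystability of $\nu$, while (2) requires every hyperplane to have mass zero. The third result shows that general measures produce no images other than those of finite weighted configurations.

\begin{teo}\label{finite}
There is an integer $N$, depending only on the action, with the following property. For every probability measure $\nu$ on $M$ there is a probability measure $\nu'$, supported on at most $N$ points, such that $F_{\nu'}(G)=F_\nu(G)$.
\end{teo}

Theorem \ref{main} is a relative of Kirwan's convexity theorem \cite{kirwan}. We shall see that $F_\nu$ is the momentum mapping of a homogeneous K\"ahler $G$-manifold, which is usually non-compact. Convexity and connectedness as such therefore belong to the circle of results of Heinzner and Huckleberry \cite{hh} on non-compact K\"ahler spaces; see also Hirai \cite{hirai} for convex functions on symmetric spaces. The new points are the finite list of inequalities, the exact determination of the boundary points that are attained, and Theorems \ref{onto} and \ref{finite}.

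Several of the tools are classical. We use the shifting trick with a generic flag, as in \cite{brion,gs}. Inequalities of Schubert type describe the closed momentum polytopes studied by Klyachko \cite{klyachko}, Berenstein and Sjamaar \cite{bs}, Kapovich, Leeb and Millson \cite{klm} and Ressayre \cite{ressayre}. Paradan \cite{paradan} treats K\"ahler manifolds with proper momentum mapping. Our degeneration argument adapts the proof of Mundet i Riera's polystability criterion \cite{mundet}, which is also used in \cite{bg}.

Section \ref{sec-weights} shows that maximal weights are linear on a fixed system of cones. In Section \ref{sec-semi} we prove that they are semicontinuous in the Zariski topology, however irregular the measure is. The same holds for a refinement that detects whether a degeneration leaves the orbit, and this is what decides between strict and weak inequalities. Section \ref{sec-image} determines the image and Section \ref{sec-fibres} deals with the fibres. The list of inequalities is in general redundant. Proposition \ref{one} shortens it, but we do not claim to obtain a minimal one. Section \ref{sec-app} contains the proof of Theorem \ref{finite} and the case of $\PP^n$.

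\section{Maximal weights}\label{sec-weights}

\begin{say}
We write $kv$ for $\Ad(k)v$, and ``measure'' means Borel probability measure. For $v\in\lk$ let $v_M$ be the induced vector field, $M^v$ its zero set, $\mu^v:=\sx\mu,v\xs$, and let $K^v$, $G^v$ be the centralizers of $v$, which are connected. The flow of $\operatorname{grad}\mu^v$ is $\exp(itv)$, and the limit $\alpha_v(x):=\lim_{t\to+\infty}\exp(itv)x$ exists for all $x$ \cite[Prop.~5.18]{bg}. Put
\begin{gather*}
\la_x(v):=\mu^v(\alpha_v(x))=\sup_t\mu^v(\exp(itv)x),\\
\la_\nu(v):=\int_M\la_x(v)\,d\nu(x)=\sup_t\,\sx F_\nu(\exp(itv)),v\xs .
\end{gather*}
For $|v|=1$ this is the number denoted $\la_\nu(\mathrm e(-v))$ in \cite{bg}. Being suprema of continuous functions, $\la_x(v)$ is lower semicontinuous in $(x,v)$ and $\la_\nu(v)$ is lower semicontinuous in $v$. Both are positively homogeneous in $v$. Moreover
\begin{gather}\label{lower}
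\la_\nu(v)\ge\sx\fun(\nu),v\xs,\quad\text{with equality if and only if }\supp\nu\subset M^v .
\end{gather}
The condition $\nu\in\W$ means that $\la_\nu(v)=\max_M\mu^v$ for all $v$. We will use the following part of the stability criterion.
\end{say}

\begin{teo}[{\cite[Thm.~3.4 and Prop.~5.12]{bg}}]\label{stable}
If $\la_\nu(v)>0$ for every non-zero $v\in\lk$, then $\fun(g\nu)=0$ for some $g\in G$.
\end{teo}

\begin{say}
Let $P(v)$ be the parabolic subgroup of those $g\in G$ for which $\exp(itv)g\exp(-itv)$ converges as $t\to+\infty$. The elements with limit $e$ form its unipotent radical $U(v)$, and $P(v)=G^vU(v)$. Since $G=KP(v)$ and $K\cap P(v)=K^v$, the rule $(kh)*v:=kv$, for $k\in K$ and $h\in P(v)$, extends the adjoint action of $K$ to an action of $G$ on the set $\lk$. It identifies $Kv$ with the projective variety $G/P(v)$.

For $l\in G^v$ and $n\in U(v)$ we have $\alpha_v(lnx)=l\alpha_v(x)$. The group $G^v$ preserves each component of $M^v$, and $\mu^v$ is constant on each component. Hence
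\begin{gather}\label{equiv}
\la_{g\nu}(g*v)=\la_\nu(v)\qquad (g\in G).
\end{gather}
\end{say}

\begin{say}\label{cells}
Let $\RR\subset\lt^*$ be the finite set formed by the roots and by the non-zero weights of $T$ on the spaces $T_yM$, $y\in M^T$. We normalize them so that $\exp(iv)$ acts on a weight space as $e^{\beta(v)}$. The set $\RR$ is invariant under the Weyl group, and it spans $\lt^*$ because the action is almost effective.

A \emph{cell} is a maximal subset of $\lt$ on which each $\beta\in\RR$ has constant sign ($+$, $0$ or $-$). It is a relatively open convex cone, whose linear span is the Lie algebra of a subtorus. Let $\Gamma$ be the set of primitive vectors of the lattice $\ker(\exp|_\lt)$ that lie in one-dimensional cells. This set is finite and Weyl invariant. The closure of a cell is the cone generated by the elements of $\Gamma$ that it contains. We write $v\preceq w$ if $v$ is in the closure of the cell of $w$. Comparing the signs of the roots one gets
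\begin{gather}\label{nest}
U(v)\subset U(w)\subset P(w)\subset P(v)\qquad\text{if } v\preceq w .
\end{gather}
\end{say}

\begin{lemma}\label{linear}
Let $v,w\in\lt$ and $x\in M$.
\begin{enumerate}
\item The map $\alpha_v$ depends only on the cell of $v$. Every element of the span of this cell vanishes on $M^v$.
\item If $v\preceq w$, then $\la_x(w)=\la_{\alpha_v(x)}(w)$.
\item $\la_x$ is convex on $\lt$ and linear on the closure of each cell.
\end{enumerate}
\end{lemma}

\begin{proof}
A component $C$ of $M^v$ is a compact $T$-invariant complex submanifold, so it contains a point $y$ fixed by $T$. The weights of $T_yC$ vanish on $v$, hence on the span of its cell. This span therefore acts trivially on $C$.

Now let $\tau$ be an open cell, fix $v'\in\tau$ and put $y:=\alpha_{v'}(x)$. By what we just proved $y\in M^T$. By the Linearization Theorem \cite[Thm.~5.16]{bg}, some $T^\C$-invariant neighbourhood of $y$ is equivariantly biholomorphic to an invariant neighbourhood $S$ of $0$ in $T_yM$. It contains $x$, and in this chart $x=\sum x_\beta$ is a sum of weight vectors with $\beta(v')<0$. Let $v\in\bar\tau$. Then $\beta(v)\le0$ for these weights, so $\exp(itv)x$ tends to $\sum_{\beta(v)=0}x_\beta$. This vector lies in $S$, since $\exp(itv')$ moves it towards $0$. So it is equal to $\alpha_v(x)$. This completes the proof of (1) and shows that $\alpha_{v'}(\alpha_v(x))=y$. Thus $\alpha_v(x)$ and $y$ lie in the same component of $M^v$, and
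\[
\la_x(v)=\mu^v(\alpha_{v'}(x))\qquad\text{for all } v\in\bar\tau .
\]
Linearity follows. To get (2), choose $\tau$ with $w\in\bar\tau$ and use this formula at $w$ for the points $x$ and $\alpha_v(x)$. Finally, for any $v\in\lt$ the function $x\mapsto\la_x(v)$ is $T^\C$-invariant and lower semicontinuous, so $\mu^v(y)=\la_y(v)\le\la_x(v)$. Hence $\la_x$ is the maximum of the linear functions attached to the open cells.
\end{proof}

\begin{lemma}\label{second}
Let $v\in\lt$, $z\in\lk^v$ and $\nu':=(\alpha_v)_*\nu$. For small $\eps>0$
\[
\la_\nu(v+\eps z)=\la_\nu(v)+\eps\la_{\nu'}(z).
\]
\end{lemma}

\begin{proof}
Since $\alpha_v$ commutes with $K^v$, we may conjugate $z$ into $\lt$. Then $v\preceq v+\eps z$ for small $\eps$, and Lemma \ref{linear}(2) gives $\la_x(v+\eps z)=\la_y(v+\eps z)$, where $y=\alpha_v(x)$. As $y\in M^v$, we have $\exp(it(v+\eps z))y=\exp(it\eps z)y$, and $\mu^v$ is constant on this curve. So $\la_y(v+\eps z)=\la_x(v)+\eps\la_y(z)$. Now integrate over $x$.
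\end{proof}

\begin{say}\label{shift}
For $\eta\in\lk$ the flag manifold $K\eta=G/P(\eta)$ has an invariant K\"ahler form with momentum mapping $\zeta\mapsto-\zeta$. Denote by $-\kappa(\eta,v)$ the maximal weight at $v$ of its point $\eta$. Then $\kappa$ is upper semicontinuous in $v$, it satisfies $\kappa(g*\eta,g*v)=\kappa(\eta,v)$, and
\begin{gather}\label{kappa}
\kappa(\eta,v)\le\sx\eta,v\xs,\quad\text{with equality if }[\eta,v]=0 .
\end{gather}
The function
\[
\rho_{\nu,\eta}(v):=\la_\nu(v)-\kappa(\eta,v)
\]
is the maximal weight of the measure $\nu\otimes\delta_\eta$ on $M\times K\eta$. The tangent weights of $K\eta$ are roots, so this product has the same cells as $M$. By Lemma \ref{linear} and \eqref{equiv}, for each $k\in K$ the function $v\mapsto\rho_{\nu,\eta}(kv)$ is linear on closed cells. In particular, if $\rho_{\nu,\eta}$ is non-negative (respectively positive) on $K\Gamma$, it is so on $\lk-\{0\}$.

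Let $B$ be the Borel subgroup $P(w)$, where $w$ is any interior point of $\lt_+$. For $u\in\lt$ let $X_u$ be the closure of the Schubert cell $B*u$. By the Bruhat decomposition $Ku$ is the union of the Schubert cells $B*u'$ with $u'\in Ku\cap\lt$. Since $B$ fixes every $\xi\in\lt_+$,
\begin{gather}\label{schubert}
\kappa(\xi,\cdot)=\sx\xi,u\xs\ \text{ on } B*u,\qquad \kappa(\xi,\cdot)\ge\sx\xi,u\xs\ \text{ on } X_u .
\end{gather}
\end{say}

\section{Semicontinuity in the Zariski topology}\label{sec-semi}

\begin{defin}\label{def-split}
A vector $p\in\lk$ \emph{splits} $\nu$ if $\supp(h\nu)\subset M^p$ for some $h\in P(p)$. The set $\Gamma_\nu$ consists of those $u\in\Gamma$ for which there is $g\in G$ such that $\min_{X_u}\la_{g\nu}=\La_\nu(u)$ and every point where this minimum is attained splits $g\nu$.
\end{defin}

\begin{say}\label{rem-split}
Since $G^p$ preserves $M^p$, one can take $h\in U(p)$. Then $hx=\alpha_p(hx)=\alpha_p(x)$ for $x\in\supp\nu$. So the limit measure $(\alpha_p)_*\nu=h\nu$ stays in the orbit of $\nu$. Clearly $p$ splits $\nu$ if and only if $g*p$ splits $g\nu$.

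Let $H\subset G$ be the closed complex subgroup that fixes $\supp\nu$ pointwise. Then $p$ splits $\nu$ if and only if $\Ad(h^{-1})p\in\lh$ for some $h\in P(p)$. Thus the notion depends on $\nu$ only through $\lh$.

For $u\in\Gamma$ and $c\in\R$ put
\begin{gather*}
Z_\nu(u,c):=\{p\in Ku:\la_\nu(p)\le c\},\\
Z^*_\nu(u,c):=Z_\nu(u,c)-\{p:\la_\nu(p)=c\text{ and } p\text{ splits }\nu\}.
\end{gather*}
For an irreducible Zariski closed set $Y\subset Ku$ put $\ell_Y(x):=\max_{p\in Y}\la_x(p)$. This is a bounded lower semicontinuous function on $M$, with values in the finite set $\mu^u(M^u)$.
\end{say}

\begin{lemma}\label{generic}
For each $x$ the set $\{p\in Y:\la_x(p)<\ell_Y(x)\}$ is a proper Zariski closed subset of $Y$. Moreover $\la_\nu\le\int\ell_Y\,d\nu$ on $Y$, with equality at almost every point for the volume measure of $Y$.
\end{lemma}

\begin{proof}
The vector $u$ generates a holomorphic $\C^*$-action with fixed points on the compact K\"ahler manifold $M$. For such an action, and for each component $C$ of $M^u$, the closure of $\alpha_u^{-1}(C)$ is an analytic set \cite{cs,fujiki}. The set $\{y\in M:\la_y(u)\le c\}$ is closed and is a finite union of sets $\alpha_u^{-1}(C)$, so it is analytic. Since $\la_x(g*u)=\la_{g^{-1}x}(u)$, the sublevel sets of $\la_x$ on $Ku$ are analytic, hence algebraic by Chow's theorem. This gives the first assertion. The second follows from it by Fubini's theorem.
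\end{proof}

\begin{prop}\label{closed}
The sets $Z_\nu(u,c)$ and $Z^*_\nu(u,c)$ are Zariski closed.
\end{prop}

\begin{proof}
Call them $Z$ and $Z^*$. By Lemma \ref{generic} an irreducible closed set $Y$ is contained in $Z$ if and only if $\int\ell_Y\,d\nu\le c$. Each point of $Z$ lies in a maximal irreducible closed set contained in $Z$. It is enough to show that there are only finitely many of these maximal sets.

Suppose that $Y_1,Y_2,\dots$ are distinct ones. Let $Y$ be minimal among the closed sets that contain infinitely many $Y_j$, and discard the $Y_j$ not contained in $Y$. By minimality $Y$ is irreducible, and a proper closed subset of $Y$ contains only finitely many $Y_j$. By Lemma \ref{generic}, for each $x$ we then have $\ell_{Y_j}(x)=\ell_Y(x)$ for $j$ large. Dominated convergence gives $\int\ell_Y\,d\nu\le c$. Thus $Y\subset Z$, which contradicts the maximality of the $Y_j$. So $Z$ is closed.

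Next let $p\in Z-Z^*$. We claim that some Zariski neighbourhood of $p$ misses $Z^*$. After moving $\nu$ by an element of $P(p)$ we may assume that $\supp\nu\subset M^p$. Consider the big cell $U(-p)*p$, which is Zariski open in $Ku$. If $n\in U(-p)$ and $x\in\supp\nu$, then $\exp(itp)nx\to x$ as $t\to-\infty$. Since $\mu^p$ increases strictly along non-constant flow lines, $\la_{nx}(p)\ge\mu^p(x)=\la_x(p)$, with equality only if $nx\in M^p$. Integrating, we get $\la_\nu(n^{-1}*p)=\la_{n\nu}(p)\ge c$. If equality holds, then $n\nu$ is concentrated on $M^p$, so $n^{-1}*p$ splits $\nu$. In either case $n^{-1}*p\notin Z^*$. This proves the claim, so $Z^*$ is closed in $Z$.
\end{proof}

\begin{cor}\label{open}
The set $V_\nu(u,c):=\{g\in G: X_u\cap Z^*_{g\nu}(u,c)=\emptyset\}$ is Zariski open. It is non-empty if and only if either $c<\La_\nu(u)$, or $c=\La_\nu(u)$ and $u\in\Gamma_\nu$. Moreover, for all $g$ outside a countable union of proper subvarieties of $G$,
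\begin{gather}\label{general}
\min_{X_u}\la_{g\nu}=\La_\nu(u)\qquad\text{for every } u\in\Gamma .
\end{gather}
\end{cor}

\begin{proof}
We have $Z^*_{g\nu}(u,c)=g*Z^*_\nu(u,c)$. So the complement of $V_\nu(u,c)$ is the projection to $G$ of the closed set $\{(g,p)\in G\times Z^*_\nu(u,c): g*p\in X_u\}$. It is closed because the second factor is projective. The criterion for non-emptiness restates \eqref{Lambda} and Definition \ref{def-split}. Finally, \eqref{general} holds on the intersection of the sets $V_\nu(u,\La_\nu(u)-1/j)$, for $u\in\Gamma$ and $j\ge1$.
\end{proof}

\section{The image}\label{sec-image}

\begin{defin}
Let $\eta\in\lk$. The pair $(\nu,\eta)$ is \emph{feasible} if $\rho_{\nu,\eta}\ge0$ on $K\Gamma$ and every zero of $\rho_{\nu,\eta}$ in $K\Gamma$ splits $\nu$.
\end{defin}

This condition is invariant under the diagonal action of $G$.

\begin{prop}\label{degen}
Assume that $\rho:=\rho_{\nu,\eta}\ge0$ on $K\Gamma$. Then there are $v\in\lk$ and $l\in G^v$ such that $\rho(v)=0$ and
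\[
\fun\big(l\,(\alpha_v)_*\nu\big)=l*\eta',\qquad\text{where }\eta':=\lim_{t\to+\infty}\exp(itv)*\eta .
\]
If $(\nu,\eta)$ is feasible, there is moreover $n\in U(v)$ with $\supp(n\nu)\subset M^v$. In this case $F_\nu(ln)=l*\eta'\in K\eta$.
\end{prop}

\begin{proof}
By \ref{shift}, $\rho\ge0$ on $\lk$. Among all cells $\sigma$ such that $\rho$ vanishes on $k\sigma$ for some $k\in K$, choose one of maximal dimension. It may be $\{0\}$. Acting with $K$ on $(\nu,\eta)$ we may assume that $\rho$ vanishes on $\sigma$ itself.

Fix $v\in\sigma$ and let $\ls$ be the span of $\sigma$. The roots that vanish on $v$ vanish on $\ls$, so $\ls$ is the Lie algebra of a central torus of $K^v$. Choose a closed connected subgroup $K'\subset K^v$ with $\lk^v=\lk'\oplus\ls$. Put $\hat M:=M\times K\eta$ and $\hat\nu:=(\alpha_v)_*\nu\otimes\delta_{\eta'}$. We use the symbols $\fun$ and $\la$ also on $\hat M$.

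We claim that $\la_{\hat\nu}(z)>0$ for every non-zero $z\in\lk'$. Write $z=kz_0$ with $k\in K^v$ and $z_0\in\lt$. Then $z_0\notin\ls$. For small $\eps>0$ the cell $\sigma'$ of $v+\eps z_0$ has $\sigma$ in its closure and is not contained in $\ls$. So $\dim\sigma'>\dim\sigma$. On the relatively open cone $k\sigma'$ the function $\rho$ is linear and non-negative, and by maximality it is not identically zero. Hence it is positive there. By Lemma \ref{second}, $0<\rho(v+\eps z)=\eps\la_{\hat\nu}(z)$, as claimed.

Theorem \ref{stable}, applied to the action of $K'$ on $\hat M$, now gives $l\in (K')^\C\subset G^v$ with $\fun(l\hat\nu)\perp\lk'$. The measure $l\hat\nu$ is concentrated on $\hat M^v$, so $\fun(l\hat\nu)\in\lk^v$ by equivariance of the momentum mapping. For $w\in\sigma$ we have $\alpha_w=\alpha_v$ and $G^w=G^v$, so
\[
\sx\fun(l\hat\nu),w\xs=\sx\fun(\hat\nu),w\xs=\rho(w)=0 .
\]
Thus $\fun(l\hat\nu)$ lies in $\lk'\oplus\ls$ and is orthogonal to both summands. So it vanishes, and this is the first assertion.

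Now let $(\nu,\eta)$ be feasible and let $u_1,\dots,u_r\in\Gamma$ generate $\bar\sigma$. By linearity $\rho(u_j)=0$, so each $u_j$ splits $\nu$. We construct by induction $n_j\in U(v)$ such that $n_j\nu$ is concentrated on $M^{u_1}\cap\dots\cap M^{u_j}$, starting from $n_0=e$. By \eqref{nest} $n_j$ fixes $u_{j+1}$, so $u_{j+1}$ splits $n_j\nu$. By \ref{rem-split} there is $h\in U(u_{j+1})\subset U(v)$ that agrees with $\alpha_{u_{j+1}}$ on $\supp(n_j\nu)$. The map $\alpha_{u_{j+1}}$ preserves each of the sets $M^{u_1},\dots,M^{u_j}$, so we can take $n_{j+1}:=hn_j$. For $n:=n_r$ we obtain $\supp(n\nu)\subset M^v$, and therefore $(\alpha_v)_*\nu=n\nu$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
For $\xi\in\lt_+$ let $V_\nu(\xi)$ be the set of $g\in G$ such that $(g\nu,\xi)$ is feasible. By \eqref{schubert} and the Bruhat decomposition,
\begin{gather}\label{V}
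V_\nu(\xi)=\bigcap_{u\in\Gamma}V_\nu(u,\sx\xi,u\xs).
\end{gather}
If $F_\nu(g)=\xi$, then \eqref{lower} and \eqref{kappa} give $\la_{g\nu}(p)\ge\sx\xi,p\xs\ge\kappa(\xi,p)$ for all $p$. Equality forces $\supp(g\nu)\subset M^p$. Hence
\begin{gather}\label{inV}
F_\nu^{-1}(\xi)\subset V_\nu(\xi).
\end{gather}
Conversely, if $V_\nu(\xi)\ne\emptyset$, then Proposition \ref{degen} shows that $F_\nu(G)$ meets $K\xi$, so it contains $\xi$. Since $G$ is irreducible, the finite intersection \eqref{V} of Zariski open sets is non-empty exactly when each of them is non-empty. Corollary \ref{open} turns this into the stated inequalities.
\end{proof}

\begin{say}\label{polytope}
Put $Q(\nu):=F_\nu(G)\cap\lt_+$ and
\[
\Delta(\nu):=\{\xi\in\lt_+:\sx\xi,u\xs\le\La_\nu(u)\text{ for all } u\in\Gamma\}.
\]
If $\xi_0\in Q(\nu)$ and $\xi_1\in\Delta(\nu)$, the half-open segment $[\xi_0,\xi_1)$ lies in $Q(\nu)$. As $Q(\nu)$ is non-empty and bounded, $\Delta(\nu)$ is its closure and is a polytope. By $K$-invariance $\Delta(\nu)=\overline{F_\nu(G)}\cap\lt_+$. The set $Q(\nu)$ is obtained from $\Delta(\nu)$ by deleting the faces cut out by the elements of $\Gamma-\Gamma_\nu$, so it is a union of relatively open faces.

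If $\xi\in\Delta(\nu)$ and $g$ satisfies \eqref{general}, then $\rho_{g\nu,\xi}\ge0$ by \eqref{schubert}. So Proposition \ref{degen} provides a Borel map $\varphi=kl\alpha_vg:M\to M$, with $k\in K$, such that $\int\mu\circ\varphi\,d\nu=\xi$. This map is a pointwise limit of elements of $G$.
\end{say}

\begin{proof}[Proof of Theorem \ref{onto}(1)]
The first condition says that $\Delta(\nu)=E\cap\lt_+$. Given the first, the second says that $0\in Q(\nu)$. Both are clearly necessary. Assume that they hold. If $\xi\in\Omega\cap\lt_+$, then $(1+\eps)\xi\in\Delta(\nu)$ for small $\eps>0$, so $\xi\in Q(\nu)$ by \ref{polytope}. Hence $\Omega\subset F_\nu(G)$.

Suppose that $F_\nu(g)\in\partial\Omega$. Then $\sx F_\nu(g),v\xs=\max\mu^v>0$ for some $v$. So $g\nu$ is concentrated on the maximum set of $\mu^v$, and $\la_{g\nu}(-v)<0$. But $0\in F_\nu(G)$ implies $\la_{g\nu}\ge0$, by \eqref{lower} and \eqref{equiv}. This is a contradiction.
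\end{proof}

The next result is the analogue for measures of Belkale's reduction \cite{belkale} of Klyachko's inequalities. The proof is the usual argument for the uniqueness of the most destabilizing direction.

\begin{prop}\label{one}
Assume that $\Delta(\nu)$ meets the interior of $\lt_+$ and let $g$ satisfy \eqref{general}. To cut out $\Delta(\nu)$ in $\lt_+$ it suffices to use those $u\in\Gamma$ for which $\la_{g\nu}$ has exactly one minimum point on $X_u$.
\end{prop}

\begin{proof}
We may take $g=e$. Join a point of $\Delta(\nu)$ interior to $\lt_+$ to a point $\xi_1\in\lt_+-\Delta(\nu)$. The segment leaves $\Delta(\nu)$ at a point $\xi_0$ interior to $\lt_+$, and $\sx\xi_0,u\xs=\La_\nu(u)<\sx\xi_1,u\xs$ for some $u\in\Gamma$. We show that this $u$ has the stated property. Recall that $\rho_{\nu,\xi_0}\ge0$.

Let $p\in X_u$ be a minimum point, say $p\in B*u'$ with $u'\in\lt$. Then $\sx\xi_0,u'\xs\le\la_\nu(p)=\sx\xi_0,u\xs$, while $\sx\cdot,u'-u\xs\ge0$ on $\lt_+$ by \eqref{schubert}. Hence $u'=u$ and $\rho_{\nu,\xi_0}(p)=0$.

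Take $\eps>0$ with $\xi:=\xi_0+\eps u\in\lt_+$. For $q\in B*q_0$ with $q_0\in\lt$ we have
\[
\rho_{\nu,\xi}(q)=\rho_{\nu,\xi_0}(q)-\eps\sx u,q_0\xs\ge-\eps|u||q| ,
\]
and $\rho_{\nu,\xi}(p)=-\eps|u|^2$. Suppose that $p'\ne p$ is another minimum point. By the Bruhat decomposition some $a\in G$ moves both $p$ and $p'$ into $\lt$. Then $q:=a^{-1}*(a*p+a*p')$ has norm less than $2|u|$. The function $\rho_{a\nu,a*\xi}$ is convex and homogeneous on $\lt$, so $\rho_{\nu,\xi}(q)\le-2\eps|u|^2$. This contradicts the displayed inequality.
\end{proof}

\section{The fibres}\label{sec-fibres}

We use the following theorem of Heinzner and Loose \cite{hl}, see also \cite{hh-msri}.

\begin{teo}\label{HL}
Let $G$ act holomorphically on a K\"ahler manifold $Z$, not necessarily compact, and let the action of $K$ be Hamiltonian with momentum mapping $\Phi$. The set $Z^{ss}$ of points whose orbit closure meets $\Phi^{-1}(0)$ is open, and the projection $\Phi^{-1}(0)\to\Phi^{-1}(0)/K$ extends to a continuous $G$-invariant map $\pi:Z^{ss}\to\Phi^{-1}(0)/K$.
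\end{teo}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $H^0$ be the identity component of the group $H$ of \ref{rem-split}, and put $Y:=G/H^0$. Each $x\in\supp\nu$ defines an equivariant holomorphic map $f_x:Y\to M$, $f_x(gH^0)=gx$. The form $\omega_Y:=\int f_x^*\omega\,d\nu(x)$ is smooth, closed, $K$-invariant and semipositive. It is in fact positive, because an element of $\lgg$ that vanishes on $\supp\nu$ lies in $\lh$. Its momentum mapping is $\mu_Y(gH^0)=F_\nu(g)$.

Let $\xi\in Q(\nu)$. We apply Theorem \ref{HL} to $Z:=Y\times K\xi$ and $\Phi(y,\eta):=\mu_Y(y)-\eta$. For $g\in V_\nu(\xi)$ let $v,l,n,\eta'$ be given by Proposition \ref{degen} for the pair $(g\nu,\xi)$. The group $\exp(\C v)$ fixes $ngH^0$, so
\[
\exp(itv)gH^0=\big(\exp(itv)n^{-1}\exp(-itv)\big)\,ngH^0\longrightarrow ngH^0\qquad(t\to+\infty).
\]
Hence the orbit closure of $(gH^0,\xi)$ contains $(lngH^0,l*\eta')$, which is a zero of $\Phi$. So $g\mapsto\pi(gH^0,\xi)$ is a continuous map from $V_\nu(\xi)$ to $\Phi^{-1}(0)/K\cong\mu_Y^{-1}(\xi)/K^\xi$. It is onto by \eqref{inV}. The Zariski open set $V_\nu(\xi)$ is connected, so $\mu_Y^{-1}(\xi)/K^\xi$ is connected. Since $K^\xi$ and $H^0$ are connected groups, $\mu_Y^{-1}(\xi)$ and $F_\nu^{-1}(\xi)$ are connected too.
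\end{proof}

\begin{say}
The compact fibres are described by the set
\[
\Omega_\nu:=\{\xi\in\lk:\sx k\xi,v\xs<\la_\nu(v)\text{ for all } k\in K\text{ and } v\ne0\}.
\]
It is convex and $K$-invariant. It is open because $\la_\nu$ is lower semicontinuous. By \eqref{equiv} it depends only on the orbit of $\nu$. The support function of $E$ is $v\mapsto\max\mu^v$, and it dominates $\la_\nu$. Hence $\Omega_\nu\subset\Omega$, with equality if and only if $\nu\in\W$.
\end{say}

\begin{teo}\label{compact}
The fibre $F_\nu^{-1}(\xi)$ is non-empty and compact if and only if $\xi\in\Omega_\nu$. If $\Omega_\nu\ne\emptyset$, then $F_\nu$ is a submersion, and over $\Omega_\nu$ it is a trivial smooth fibre bundle with fibre $K$.
\end{teo}

\begin{proof}
If $\xi\in\Omega_\nu$, then $(\nu,\xi)$ is feasible by \eqref{kappa}, so $\xi\in F_\nu(G)$.

To prove properness over $\Omega_\nu$, let $g_j=k_j\exp(it_jv_j)$ with $k_j\to k$ in $K$, $|v_j|=1$, $v_j\to v$ and $t_j\to+\infty$. Suppose that $F_\nu(g_j)\to\xi$. For fixed $t$ and large $j$,
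\[
\sx F_\nu(g_j),k_jv_j\xs=\sx F_\nu(\exp(it_jv_j)),v_j\xs\ge\sx F_\nu(\exp(itv_j)),v_j\xs .
\]
Letting first $j$ and then $t$ tend to infinity we get $\sx\xi,kv\xs\ge\la_\nu(v)$. So $\xi\notin\Omega_\nu$.

Assume that $\Omega_\nu\ne\emptyset$. Then $\la_{g\nu}(v)+\la_{g\nu}(-v)>0$ for all $g$ and all $v\ne0$. So $g\nu$ is not concentrated on $M^v$, and
\begin{gather}\label{positive}
\frac{d}{dt}\Big|_{t=0}\sx F_\nu(\exp(itv)g),v\xs=\int_M|v_M|^2\,d(g\nu)>0 .
\end{gather}
Thus $F_\nu$ is a submersion. By Ehresmann's theorem it is a fibre bundle over the convex set $\Omega_\nu$, hence a trivial one. This set contains a central element $z$. The fibre over $z$ is invariant under left multiplication by $K$. If it contains both $g$ and $k\exp(iv)g$, then $\sx F_\nu(\exp(itv)g),v\xs$ takes the same value at $t=0$ and $t=1$, so $v=0$ by \eqref{positive}. Hence this fibre is a single coset $Kg$.

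Conversely, let $F_\nu^{-1}(\xi)$ be non-empty and compact. We may assume that $\xi\in\lt_+$. The fibre is invariant under right multiplication by $H$. So $H$ is a compact complex subgroup of $G$, hence finite, and no non-zero vector splits $\nu$. Consider the set
\[
A:=\{\eta\in K\xi:(\nu,\eta)\text{ is feasible}\}=\{g^{-1}*\xi: g\in V_\nu(\xi)\},
\]
which is non-empty and open in $K\xi$. For $\eta\in A$ we have $\rho_{\nu,\eta}>0$ on $\lk-\{0\}$. So $v=0$ in Proposition \ref{degen}, and $F_\nu(l)=l*\eta$ for some $l\in G$. Multiplying $l$ on the left by an element of $K$ we can arrange that $l*\eta=\xi$. Together with \eqref{inV} this shows that $A$ is the image of $F_\nu^{-1}(\xi)$ under $g\mapsto g^{-1}*\xi$. Thus $A$ is compact, and therefore $A=K\xi$.

Given $v\ne0$, choose $\eta\in K\xi$ that maximizes $\sx\cdot,v\xs$. It commutes with $v$, so $\la_\nu(v)>\kappa(\eta,v)=\sx\eta,v\xs$. Hence $\xi\in\Omega_\nu$.
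\end{proof}

\begin{proof}[Proof of Theorem \ref{onto}(2)]
If $\nu\in\W$, then $\Omega_\nu=\Omega$. By Theorem \ref{compact} $F_\nu$ is a submersion, so its image is an open subset of $E$ and lies in $\Omega$. The same theorem gives the bundle structure. Conversely, if all fibres over $\Omega$ are non-empty and compact, then $\Omega_\nu=\Omega$, that is, $\nu\in\W$.
\end{proof}

\section{Applications}\label{sec-app}

\begin{say}
We start with Theorem \ref{finite}. The point is that $F_\nu(G)$ is controlled, from inside and from outside, by a bounded number of integrals. We then apply Richter's theorem \cite{richter}: if $f:M\to\R^m$ is a bounded Borel map, then $\int f\,d\nu$ is a convex combination of at most $m+1$ values of $f$.
\end{say}

\begin{proof}[Proof of Theorem \ref{finite}]
Consider the following bounded Borel functions on $M$.
\begin{enumerate}
\item[(a)] For each vertex $\xi$ of $\Delta(\nu)$, the function $\mu\circ\varphi$, with $\varphi$ as in \ref{polytope}.
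\item[(b)] For each relatively open face of $\Delta(\nu)$ contained in $Q(\nu)$, the function $\mu\circ g$, for one $g$ such that $F_\nu(g)$ lies in that face.
\item[(c)] The Riemannian products of $z_M$ and $z'_M$, for $z,z'$ in a real basis of $\lgg$.
\item[(d)] For each $u\in\Gamma$, the function $\ell_{Y_u}$, where $Y_u$ is chosen as follows. Put $c_u:=\La_\nu(u)$. Take the set $Z_\nu(u,c_u)$ if $u\in\Gamma_\nu$, and the set $Z_\nu^*(u,c_u)$ otherwise. Every translate of this closed set meets $X_u$. The translates of a given component meet $X_u$ for a Zariski closed set of $g$, and $G$ is irreducible. So there is an irreducible component $Y_u$ all of whose translates meet $X_u$.
\end{enumerate}
The number of faces of $\Delta(\nu)$ is bounded in terms of $|\Gamma|$ and $\dim T$. So the number of these functions is bounded independently of $\nu$. By Richter's theorem there is a measure $\nu'$, supported on a bounded number of points, that gives each of them the same integral as $\nu$.

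We first check that $Q(\nu')\subset Q(\nu)$. By (d) and Lemma \ref{generic},
\[
\la_{\nu'}\le\int\ell_{Y_u}\,d\nu'=\int\ell_{Y_u}\,d\nu\le c_u\qquad\text{on } Y_u .
\]
Hence $\La_{\nu'}(u)\le c_u$ and $\Delta(\nu')\subset\Delta(\nu)$. Now let $u\notin\Gamma_\nu$. We claim that $Y_u\subset Z^*_{\nu'}(u,c_u)$. Otherwise, by Proposition \ref{closed}, there is a non-empty Zariski open subset of $Y_u$ whose points split $\nu'$ and satisfy $\la_{\nu'}=c_u$. Then $\int\ell_{Y_u}\,d\nu=c_u$, so $\la_\nu=c_u$ at almost every such point. By (c) the two measures have the same algebra $\lh$, so these points split $\nu$ as well. This contradicts $Y_u\subset Z^*_\nu(u,c_u)$ and proves the claim. It follows that $V_{\nu'}(u,c_u)=\emptyset$. By \eqref{V} and \eqref{inV}, $\sx\cdot,u\xs<c_u$ on $Q(\nu')$. Thus $Q(\nu')\subset Q(\nu)$.

Since each map $\varphi$ in (a) is a pointwise limit of elements of $G$, every vertex of $\Delta(\nu)$ lies in $\overline{F_{\nu'}(G)}$. Hence $\Delta(\nu')=\Delta(\nu)$. By (b), $Q(\nu')$ meets every relatively open face contained in $Q(\nu)$. By \ref{polytope} it contains all of them. So $Q(\nu')=Q(\nu)$.
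\end{proof}

\begin{say}
Thus every set $F_\nu(G)$ is the momentum image of a single $G$-orbit in a product $M^j$, $j\le N$, endowed with a K\"ahler form $a_1\omega\oplus\dots\oplus a_j\omega$. Starting from an absolutely continuous $\nu$, we see that some measure with finite support already satisfies $F_{\nu'}(G)=\Omega$.
\end{say}

\begin{say}
Finally let $M=\PP^n$ and $K=\operatorname{SU}(n+1)$. Multiplication by $i$ identifies $\lk$ with the traceless Hermitian matrices, and $\mu([z])=zz^*/|z|^2-\mathrm{Id}/(n+1)$. The next theorem extends the characterization of polystable measures in \cite[\S7]{bg} from the value $0$ to all values. For finitely supported measures its approximate version is due to Franks \cite{franks}.
\end{say}

\begin{teo}\label{Pn}
Let $\nu$ be a measure on $\PP^n$ that is not concentrated on a hyperplane. Let $A$ be a Hermitian matrix of trace one with eigenvalues $a_1\ge\dots\ge a_{n+1}$. The equation
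\[
\int_{\PP^n}\frac{(gz)(gz)^*}{|gz|^2}\,d\nu([z])=A
\]
has a solution $g\in\operatorname{SL}(n+1,\C)$ if and only if $a_{n+1}>0$ and every non-zero proper subspace $L\subset\C^{n+1}$ satisfies
\[
\nu(\PP L)\le a_1+\dots+a_{\dim L},
\]
with equality only if $\nu$ is concentrated on $\PP L\cup\PP L'$ for some complement $L'$ of $L$. In particular, for any measure on $\PP^n$, $F_\nu(G)=\Omega$ if and only if $0\in F_\nu(G)$.
\end{teo}

\begin{proof}
Up to positive factors, $K\Gamma$ consists of the matrices $u_L:=\frac{d}{n+1}\mathrm{Id}-\Pi_L$, where $\Pi_L$ is the orthogonal projection onto $L$ and $d=\dim L$. The group $P(u_L)$ is the stabilizer of $L$, and $\la_\nu(u_L)=\frac d{n+1}-\nu(\PP L)$. The vector $u_L$ splits $\nu$ exactly when $\nu$ is concentrated on $\PP L\cup\PP L'$ for some complement $L'$.

Put $\xi:=\operatorname{diag}(a_1,\dots,a_{n+1})-\mathrm{Id}/(n+1)$. The group $B$ is lower triangular. So the Schubert cell of $u_L$ is determined by the set $I(L)$ of positions of the first non-zero coordinates of the vectors of $L$. By \eqref{schubert}
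\[
\rho_{\nu,\xi}(u_L)=\sum_{j\in I(L)}a_j-\nu(\PP L).
\]
The sum is at most $a_1+\dots+a_d$. So the conditions on subspaces are necessary by \eqref{inV}. The condition $a_{n+1}>0$ is necessary because $\nu$ is not concentrated on a hyperplane.

For the converse, split off from $\nu$ its atoms, then the restrictions of the remainder to the lines of positive mass, and so on. This writes $\nu$ as a countable sum of finite measures $\nu_j\neq 0$, where $\nu_j$ is concentrated on some $\PP L_j$ and vanishes on its proper subspaces. Only countably many subspaces $L_0$ are sums of subspaces $L_j$. After replacing $\nu$ by a very general translate, we may therefore assume that $I(L_0)=\{1,\dots,\dim L_0\}$ for all of them. Given $L$, let $L_0$ be the sum of the $L_j$ contained in $L$. Since $I(L_0)\subset I(L)$,
\[
\nu(\PP L)=\nu(\PP L_0)\le a_1+\dots+a_{\dim L_0}\le\sum_{j\in I(L)}a_j .
\]
If equality holds throughout, then $L=L_0$ because $a_{n+1}>0$, and $u_L$ splits $\nu$ by hypothesis. So $(\nu,\xi)$ is feasible and $\xi\in F_\nu(G)$.

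For the last assertion, note that $0\in F_\nu(G)$ prevents $\nu$ from being concentrated on a hyperplane. Since $a_1+\dots+a_d\ge d/(n+1)$, the conditions for $A=\mathrm{Id}/(n+1)$ imply those for every positive definite $A$ of trace one. These matrices form the set $\Omega+\mathrm{Id}/(n+1)$.
\end{proof}

\begin{say}
The last assertion does not extend to all flag manifolds. On the Grassmannian of planes in $\C^4$ let $\nu=\frac12(\delta_L+\delta_{L^\perp})$. Then $\fun(\nu)=0$. Every value of $F_\nu$ has the form $\frac12(\Pi_{L_1}+\Pi_{L_2}-\mathrm{Id})$, so its spectrum is symmetric about $0$. Hence $F_\nu(G)$ has empty interior. Thus the first condition in Theorem \ref{onto}(1) does not follow from polystability, even when $K$ is simple and acts transitively.
\end{say}

\end{document}
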